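# Uniform Convergence Rates in Structural Nonparametric Cointegrating Regression: A Second-Moment Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Duffy's uniform convergence rates for kernel estimators of a nonlinear cointegrating regression. The result is obtained in full: the regressor may be endogenous, fractionally integrated and heavy-tailed, the bandwidth may depend on the data, and the domains may contain almost the whole sample. The proof rests on one second-moment bound, which holds uniformly over the past of the process and covers both the bias and the variance terms. The John–Nirenberg stopping argument converts it into an exponential tail bound. No martingale decomposition or limit theory for local time is needed, and the summability condition on the disturbance is slightly weakened.

## 1 Introduction

A kernel estimator learns about a regression function only where the regressor has spent time. An integrated regressor spreads its time over a random region that grows with the sample, so a uniform rate of convergence calls for bounds on kernel sums that hold at every point of the line at once. When the regressor is also endogenous these sums are not martingales, and the usual exponential inequalities do not apply directly.

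We consider this problem in the model
$$y_t=m_0(x_t)+u_t,\tag{1.1}$$
where the increments of $\{x_t\}$ form a linear process, possibly correlated with $\{u_t\}$. Pointwise theory is due to Karlsen, Myklebust and Tjøstheim (2007) and Wang and Phillips (2009, 2011, 2016). Uniform rates with an exogenous regressor were obtained by Chan and Wang (2014) and Wang and Chan (2014), among others. Duffy (2015) established uniform rates under endogeneity, on domains containing an arbitrarily large fraction of the sample. The essential step is to bound, uniformly in $x$, the *covariance* and *zero energy* processes
$$\sum_{t=1}^n f\Big(\frac{x_t-x}{h}\Big)u_t,\qquad\qquad \sum_{t=1}^n f\Big(\frac{x_t-x}{h}\Big)\quad\text{with }\int f=0.$$

Duffy splits the first sum into $n$ martingales for each lag of the disturbance. He bounds the Orlicz norms of both quadratic variations of each martingale, in three regimes, and recombines the pieces by a self-normalised tail inequality. For the second sum he relies on a parallel analysis in Duffy (2016), which also supplies a uniform limit law for local time. We know of no other proof at this level of generality.

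The proof given here uses none of those results. Conditioning on the past only translates the future values of $x_t$, and translations do not change the modulus of a Fourier transform. A Fourier bound on the second moment of either sum therefore holds uniformly over the past. This says that the partial sums have bounded mean oscillation, which implies exponential tails. Integrating the tail bound over location and bandwidth gives uniformity. The rates then follow algebraically, once each sum is compared with the estimator's own denominator.

The tools have known sources. The tail inequality is that of John and Nirenberg (1961), extended to stochastic processes by Garsia (1973), Stroock and Varadhan (1979) and Geiss (2005). The closest precedent for our use of it is Lê (2022), who deduces Davie's exponential estimate for Brownian functionals from a second moment. Fourier bounds for sums of the present kind appear in Jeganathan (2004, 2008), Wang and Phillips (2011, 2016) and both of Duffy's papers. Bounding a supremum through the measure of a level set is familiar from random trigonometric polynomials (Kahane, 1985). Our contribution is the two-point estimate (4.3), and the observation that with these tools it suffices for the whole theorem.

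**Notation.** We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on the data generating process and on $f$, $K$ and $\bar h$, but not on $n$, the bandwidth, the location, or any time index or lag. We write $a_n\lesssim_p b_n$ for $a_n=O_p(b_n)$, and "w.p.a.1" for "with probability approaching one". BIL is the class of bounded, integrable, Lipschitz functions on $\mathbb R$, and $\hat f(\lambda)=\int f(x)e^{-i\lambda'x}dx$. Finally $\langle\lambda\rangle=|\lambda|\wedge1$. This function is subadditive, and $\langle c\lambda\rangle\le(1+|c|)\langle\lambda\rangle$. Numbered results of Duffy (2015) refer to the May 2015 version.

## 2 Discussion of results

### 2.1 Model and assumptions

The following conditions are in force throughout.

**Assumption 1.**

(i) The pairs $(\epsilon_t,\eta_t)$, $t\in\mathbb Z$, are i.i.d. For some $b_n>0$, the sums $b_n^{-1}\sum_{t=1}^n\epsilon_t$ converge in law to a strictly stable variable of index $\alpha\in(0,2]$, scaled so that its characteristic function has modulus $e^{-|\lambda|^\alpha}$. The function $\psi(\lambda)=\mathbb Ee^{i\lambda\epsilon_0}$ belongs to $L^{p_0}$ for some $p_0\ge1$. Moreover $\mathbb E\eta_0=0$, $\mathbb E|\epsilon_0\eta_0|<\infty$, and $\mathbb E|\eta_0|^{q_0}<\infty$ for some $q_0>2$.

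(ii) $x_t=\sum_{s=1}^tv_s$, where $v_t=\sum_{k\ge0}\phi_k\epsilon_{t-k}$ and one of the following holds:

- (a) $\alpha>1$, $\sum|\phi_k|<\infty$ and $\phi:=\sum\phi_k\ne0$, in which case we put $H=1/\alpha$;
- (b) $\phi_k\sim k^{H-1-1/\alpha}\pi_k$ and $H>1/\alpha$;
- (c) $\phi_k\sim k^{H-1-1/\alpha}\pi_k$, $H<1/\alpha$ and $\sum\phi_k=0$.

In (b) and (c), $\{\pi_k\}$ is positive and slowly varying, and $H\in(\frac13,1)$.

(iii) $u_t=\sum_{m\ge0}\theta_m\eta_{t-m}$, with $\sum_m m|\theta_m|<\infty$.

**Assumption 2.** $m_0\in C^2(\mathbb R)$.

Let $\hat m$ and $\hat m_L$ be the Nadaraya–Watson and local linear estimators with kernel $K$ and possibly random bandwidth $h_n$. The sequence $e_n$ is defined in (2.1) below.

**Assumption 3.**

(i) $K\in\mathrm{BIL}$ vanishes outside some $[-c_K,c_K]$, $\int K=1$ and $\int xK(x)\,dx=0$. For $\hat m_L$, also $\kappa_2:=\int x^2K(x)\,dx\ne0$.

(ii) $h_n\in[\underline h_n,\bar h]$ w.p.a.1, where $\bar h<\infty$ and $\underline h_n^{-1}\lesssim e_nn^{-2r_0}$ for some $r_0>0$.

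*Remark 2.1.* These are Duffy's assumptions, except that he requires $\sum m^{7/6}|\theta_m|<\infty$. The condition $\kappa_2\neq0$ is automatic when $K$ is a density. He does not list it, but uses it in taking the moment matrix of $K$ to be positive definite.

### 2.2 Scale of the regressor process

For $k\ge1$, let $c_k=|\phi|$ in case (a) and $c_k=|H-1/\alpha|^{-1}k^{H-1/\alpha}\pi_k$ otherwise. Set
$$d_k=b_kc_k,\qquad e_k=k/d_k.\tag{2.1}$$
The sequences $b_k,c_k,d_k,e_k$ are regularly varying, with indices $1/\alpha$, $H-1/\alpha$, $H$ and $1-H$. The partial sums $a_k=\sum_{j=0}^k\phi_j$ satisfy $|a_k|\sim c_k$, by Karamata's theorem.

Let $\mathbb E_r$ denote expectation given $\mathcal F_r=\sigma\{(\epsilon_s,\eta_s):s\le r\}$. For $r\ge0$ and $t\ge1$,
$$x_{r+t}=\xi_{r,t}+\sum_{j=0}^{t-1}a_j\epsilon_{r+t-j},\qquad \xi_{r,t}\text{ being }\mathcal F_r\text{-measurable}.\tag{2.2}$$

### 2.3 Order estimates

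The first result is Theorem 2.1 of Duffy (2015).

**Theorem 2.1.** *For $f\in\mathrm{BIL}$,*
$$\frac1{(e_nh_n)^{1/2}}\sup_{x\in\mathbb R}\Big|\sum_{t=1}^nf\Big(\frac{x_t-x}{h_n}\Big)u_t\Big|\lesssim_p(1+n^{1/q_0-r_0})\log n.\tag{2.3}$$
*If moreover $\int f=0$ and $\int|xf(x)|\,dx<\infty$, then*
$$\frac1{(e_nh_n)^{1/2}}\sup_{x\in\mathbb R}\Big|\sum_{t=1}^nf\Big(\frac{x_t-x}{h_n}\Big)\Big|\lesssim_p\log n.\tag{2.4}$$

The proof is in Section 5. We treat the two bounds together, as the following two cases.

- **(Z)** $f$ is as in (2.4), $B_n=1$ and $w_t=1$.
- **(C)** $f\in\mathrm{BIL}$, $B_n=n^{1/q_0}$, and $w_t$ is the truncated innovation
$$w_t=\eta_t\mathbf 1\{|\eta_t|\le B_n\}-\bar\eta_n\frac{\mathbf 1\{|\epsilon_t|\le R\}}{\mathbb P\{|\epsilon_0|\le R\}},\qquad\bar\eta_n=\mathbb E\eta_0\mathbf 1\{|\eta_0|\le B_n\},$$
where $R$ is fixed so that $\mathbb P\{|\epsilon_0|\le R\}>0$.

In case (C), $|\bar\eta_n|\le\mathbb E|\eta_0|\mathbf 1\{|\eta_0|>B_n\}\lesssim B_n^{1-q_0}=B_n/n$. Hence
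$$\mathbb Ew_0=0,\qquad|w_0|\lesssim B_n,\qquad\mathbb Ew_0^2+\mathbb E|\epsilon_0w_0|\lesssim1,\qquad\mathbb E|\eta_0-w_0|\lesssim B_n/n.\tag{2.5}$$
The indicator in the centring term keeps $\epsilon_0w_0$ integrable when $\epsilon_0$ has no mean.

**Proposition 2.1.** *In both cases, uniformly over $z\in\mathbb R$, $h\in(0,\bar h]$, $m\ge0$ and $0\le r<n$,*
$$\mathbb E_r\Big|\sum_{t=r+1}^nf(x_t/h-z)\,w_{t-m}\Big|\lesssim(m+1)\big[B_n+(e_nh)^{1/2}\big]\quad\text{a.s.}$$

This is proved in Section 4.

### 2.4 Rates of uniform convergence

Write $g_h(y)=h^{-1}g(y/h)$, and define
$$A_n^\varepsilon=\Big\{x:\frac1{e_n}\sum_{t=1}^nK_{h_n}(x_t-x)\ge\varepsilon\Big\}.$$
Let $\tilde A_n^\varepsilon$ be the set of points within $c_Kh_n$ of $A_n^\varepsilon$, and let $\bar m_i(A)=\sup_{x\in A}|m_0^{(i)}(x)|$. The main result is Theorem 2.2 of Duffy (2015).

**Theorem 2.2.** *If $r_0\ge1/q_0$, then for each $\varepsilon>0$,*
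$$\varepsilon\sup_{x\in A_n^\varepsilon}|\hat m(x)-m_0(x)|\lesssim_ph_n^2\Big[\bar m_1(\tilde A_n^\varepsilon)\frac{\log n}{h_n^{3/2}e_n^{1/2}}+\bar m_2(\tilde A_n^\varepsilon)\Big]+\frac{\log n}{(e_nh_n)^{1/2}},\tag{2.6}$$
$$\varepsilon\sup_{x\in A_n^\varepsilon}|\hat m_L(x)-m_0(x)|\lesssim_ph_n^2\,\bar m_2(\tilde A_n^\varepsilon)+\frac{\log n}{(e_nh_n)^{1/2}}.\tag{2.7}$$

*Remark 2.2.* The proof, in Section 6, also applies to $\varepsilon=\varepsilon_n\to0$, provided $\log n/(e_nh_n)^{1/2}=o_p(\varepsilon_n)$. That $A_n^\varepsilon$ contains most of the sample is a separate fact, due to Duffy (2016). Remark 6.1 recovers it from (2.4).

## 3 Preliminaries

We need four elementary lemmas, all proved in Appendix A. The first records growth properties. Its part (ii) is the only place where $H>\frac13$ matters.

**Lemma 3.1.**

(i) $\sum_{k=1}^nd_k^{-1}\lesssim e_n$.

(ii) $\sum_{k\ge1}(1+c_k)d_k^{-3}<\infty$.

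(iii) *$c_{j+k}\lesssim(1+c_k)c_j$ for $j,k\ge1$.*

(iv) *For some $\gamma>0$, $\max_{t\le n}|x_t|\le n^\gamma$ w.p.a.1.*

The next two are our Fourier tools. Let $J_k=\{j\in\mathbb N:k/2\le j<k\}$.

**Lemma 3.2.** *If $G:\mathbb R^d\to\mathbb R$ is bounded, continuous and integrable, $X$ is a random vector and $\mathbb E|W|<\infty$, then*
$$|\mathbb E\,WG(X)|\le\int|\hat G(\lambda)|\,|\mathbb E\,We^{i\lambda'X}|\,d\lambda.$$

**Lemma 3.3.** *There is an integer $k_0\ge2$ such that $|a_j|\asymp c_j$ for $j\ge k_0/2$, and such that for all $k\ge k_0$, $p\in\{0,1,2\}$ and real numbers $\nu_j$,*
$$\int\langle\lambda\rangle^p\prod_{j\in J_k}|\psi(a_j(\lambda+\nu_j))|\,d\lambda\lesssim d_k^{-1}\Big(d_k^{-1}+\max_{j\in J_k}\langle\nu_j\rangle\Big)^p.$$

The last is a John–Nirenberg inequality. We retain a first-moment factor on its right side, so that it can be integrated over the whole line.

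**Lemma 3.4.** *Let $S_0=0,S_1,\dots,S_n$ be adapted to $\{\mathcal F_t\}$. Suppose that $|S_t-S_{t-1}|\le L$ and $\mathbb E_t|S_n-S_t|\le L$ a.s. for all $t$, where $L>0$ is a constant. Then for every integer $\ell\ge1$,*
$$\mathbb P\{|S_n|>4\ell L\}\le\frac{2^{-\ell}}{L}\sum_{t=1}^n\mathbb E|S_t-S_{t-1}|.$$

## 4 Controlling the truncated sums

*Proof of Proposition 2.1.* Put $g(x)=f(x/h-z)$ and $M=k_0(m+1)$. The first $M-1$ summands contribute at most $CMB_n$. The others involve only variables $w_{t-m}$ with $t-m>r$. By (2.2) and stationarity, it therefore suffices to show that
$$\mathbb E\Big(\sum_{t=M}^{n-r}Y_t\Big)^2\lesssim M^2e_nh,\qquad\text{where}\quad Y_t=g(\xi_t+x_t')\,w_{t-m},\quad x'_t=\sum_{j=0}^{t-1}a_j\epsilon_{t-j},\tag{4.1}$$
uniformly over all constants $\xi_t$. These constants affect only the phase of the Fourier transforms below. Note that $m<t/2$, and so $m\notin J_t$, whenever $t\ge M$.

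**(i) Nearby terms.** Apply Lemma 3.2 with $G=g^2(\xi_t+\cdot)$ and $W=w_{t-m}^2$, and then Lemma 3.3. For $t\ge M$ this gives
$$\mathbb EY_t^2\le\|g\|_2^2\,\mathbb Ew_0^2\int\prod_{j\in J_t}|\psi(a_j\lambda)|\,d\lambda\lesssim hd_t^{-1}.$$
Since $2|Y_sY_t|\le Y_s^2+Y_t^2$, the pairs with $|s-t|<M$ contribute at most $CMe_nh$ to (4.1), by Lemma 3.1(i).

**(ii) Distant terms.** Let $\chi(\nu)=\mathbb Ew_0e^{i\nu\epsilon_0}$. The two cases have in common the bound
$$|\hat g(\lambda)\chi(\nu)|\lesssim h(\langle\lambda\rangle+\langle\nu\rangle).\tag{4.2}$$
Indeed $|\hat g(\lambda)|=h|\hat f(h\lambda)|$. In case (Z), $|\chi|\le1$, while $\hat f$ is bounded, Lipschitz and zero at the origin, so $|\hat f(h\lambda)|\lesssim\langle\lambda\rangle$. In case (C), $\hat f$ is bounded, and (2.5) gives $|\chi(\nu)|=|\mathbb Ew_0(e^{i\nu\epsilon_0}-1)|\lesssim\langle\nu\rangle$.

Now let $s,k\ge M$, and write
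$$\lambda x_s'+\mu x_{s+k}'=\sum_{j=0}^{k-1}a_j\mu\,\epsilon_{s+k-j}+\sum_{j=0}^{s-1}(a_j\lambda+a_{j+k}\mu)\,\epsilon_{s-j}.$$
Apply Lemma 3.2 in $\mathbb R^2$ with $W=w_{s-m}w_{s+k-m}$. The expectation factorises over the innovations. We keep the factors with $j\in\{m\}\cup J_k$ from the first sum and $j\in\{m\}\cup J_s$ from the second, and bound the rest by one:
$$|\mathbb EY_sY_{s+k}|\le\iint|\hat g(\mu)\chi(a_m\mu)|\prod_{j\in J_k}|\psi(a_j\mu)|\cdot|\hat g(\lambda)\chi(a_m\lambda+a_{m+k}\mu)|\prod_{j\in J_s}|\psi(a_j\lambda+a_{j+k}\mu)|\,d\lambda\,d\mu.$$

Put $\rho_k=1+c_k$. We have $|a_m|\lesssim M$ because $\{\phi_j\}$ is bounded, and $|a_{m+k}|\lesssim c_k$ because $m\le k$. By (4.2), the product of the two factors containing $\hat g$ is therefore at most
$$CM^2h^2\,\langle\mu\rangle\big(\langle\lambda\rangle+\rho_k\langle\mu\rangle\big).$$

To integrate in $\lambda$, use Lemma 3.3 with $\nu_j=\mu a_{j+k}/a_j$. Lemma 3.1(iii) gives $\langle\nu_j\rangle\lesssim\rho_k\langle\mu\rangle$ for $j\in J_s$, whence
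$$\int\big(\langle\lambda\rangle+\rho_k\langle\mu\rangle\big)\prod_{j\in J_s}|\psi(a_j\lambda+a_{j+k}\mu)|\,d\lambda\lesssim d_s^{-2}+d_s^{-1}\rho_k\langle\mu\rangle.$$
Integrating in $\mu$ by the same lemma, now with $\nu_j=0$, we obtain
$$|\mathbb EY_sY_{s+k}|\lesssim M^2h^2\big(d_s^{-2}d_k^{-2}+d_s^{-1}\rho_kd_k^{-3}\big).\tag{4.3}$$

By the Cauchy–Schwarz inequality and Lemma 3.1(i)–(ii),
$$\sum_{s,k\le n}\big(d_s^{-2}d_k^{-2}+d_s^{-1}\rho_kd_k^{-3}\big)\le2\sum_{s\le n}d_s^{-1}\sum_{k\le n}\rho_kd_k^{-3}\lesssim e_n.$$
The distant pairs thus contribute at most $CM^2e_nh^2$. As $h\le\bar h$, this proves (4.1). ∎

## 5 Proofs of the order estimates

### 5.1 Truncation

Let $U_t=\sum_m\theta_mw_{t-m}$ in case (C), and $U_t=1$ in case (Z). In both cases $|U_t|\lesssim B_n$. Define
$$S_t(z,h)=\sum_{s=1}^tf(x_s/h-z)\,U_s.$$
In case (C), (2.5) gives $\mathbb E\sum_{t\le n}|u_t-U_t|\lesssim B_n$. Since $f$ is bounded, replacing $u_t$ by $U_t$ changes the supremum in (2.3) by $O_p(B_n)$.

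We shall prove that, in both cases,
$$\sup_{z\in\mathbb R}\ \sup_{h\in[1/n,\bar h]}\frac{|S_n(z,h)|}{B_n+(e_nh)^{1/2}}\lesssim_p\log n.\tag{5.1}$$
By Assumption 3(ii) and $e_n=o(n)$, we have $(e_nh_n)^{1/2}\gtrsim n^{r_0}$ and $h_n\in[1/n,\bar h]$ w.p.a.1. Taking $h=h_n$ and $z=x/h_n$ in (5.1) then yields Theorem 2.1.

### 5.2 Control over the exceptional set

Recall that $\sum_m(m+1)|\theta_m|<\infty$. By Proposition 2.1 and the triangle inequality, $\{S_t(z,h)\}$ satisfies the hypotheses of Lemma 3.4 with
$$L(h)=C_0\big[B_n+(e_nh)^{1/2}\big],$$
for a sufficiently large constant $C_0\ge1$. Since $|U_t|\lesssim L(h)$, the lemma gives
$$\mathbb P\{|S_n(z,h)|>4\ell L(h)\}\lesssim2^{-\ell}\sum_{t=1}^n\mathbb E|f(x_t/h-z)|.$$
Let $D$ be the random set of $(z,h)\in\mathbb R\times(0,\bar h]$ at which $|S_n(z,h)|>4\ell L(h)$, and let $|D|$ be its area. As $\int|f(x_t/h-z)|\,dz=\|f\|_1$, Tonelli's theorem gives
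$$\mathbb E|D|\lesssim n2^{-\ell}.\tag{5.2}$$

### 5.3 Passage to the supremum

Take $\gamma$ from Lemma 3.1(iv), and put $\Delta=n^{-\gamma-4}$. Suppose that $\max_{t\le n}|x_t|\le n^\gamma$, and that
$$|S_n(z_0,h_0)|>(4\ell+1)L(h_0)\quad\text{for some }(z_0,h_0)\in\mathbb R\times[1/n,\bar h].\tag{5.3}$$
On the square $[z_0-\Delta,z_0]\times[h_0-\Delta,h_0]$ we have $|h^{-1}-h_0^{-1}|\le2n^2\Delta$. Since $f$ is Lipschitz, it follows that on this square
$$|S_n(z,h)-S_n(z_0,h_0)|\lesssim nB_n\,n^{\gamma+2}\Delta=B_n/n\to0.$$
The function $L$ is increasing and at least one. So for all $n$ beyond a non-random threshold, the whole square lies in $D$, and $|D|\ge\Delta^2$.

By (5.2) and Markov's inequality, (5.3) therefore has probability at most $o(1)+Cn^{2\gamma+9}2^{-\ell}$. The choice $\ell=\lceil(2\gamma+10)\log_2n\rceil$ proves (5.1). ∎

*Remark 5.1.* No pointwise decay of $f$ has been used. Duffy (2015, Lemma 5.2) handles distant locations through the bound $|f(x)|=o(|x|^{-1/2})$. This holds for the kernels of Theorem 2.2, but not throughout BIL: take triangular spikes of height $1/k$ and base $2/k$ at the points $2^k$. The argument above covers all of BIL.

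## 6 Proofs of the convergence rates

*Proof of Theorem 2.2.* Let $\delta_n=(e_nh_n)^{-1/2}\log n$, which is $o_p(1)$. With $K^{[j]}(y)=y^jK(y)$, define
$$P_j(x)=\frac1{e_n}\sum_{t=1}^nK^{[j]}_{h_n}(x_t-x),\qquad Q_j(x)=\frac1{e_n}\sum_{t=1}^nK^{[j]}_{h_n}(x_t-x)\big[y_t-m_0(x)-m_0'(x)(x_t-x)\big].$$
The local linear estimator reproduces affine functions, so
$$\hat m-m_0=\frac{Q_0+h_nm_0'P_1}{P_0},\qquad\hat m_L-m_0=\frac{P_2Q_0-P_1Q_1}{P_0P_2-P_1^2}.\tag{6.1}$$

For any compactly supported Lipschitz $g$, we may apply (2.4) to $f=g-K\int g$. This gives
$$\sup_{x\in\mathbb R}\Big|\frac1{e_n}\sum_{t=1}^ng_{h_n}(x_t-x)-P_0(x)\int g\Big|\lesssim_p\delta_n.\tag{6.2}$$
On $A_n^\varepsilon$ we have $P_0\ge\varepsilon$. Hence, uniformly on that set,
$$P_1/P_0=O_p(\delta_n/\varepsilon),\qquad P_2/P_0=\kappa_2+O_p(\delta_n/\varepsilon).\tag{6.3}$$

Let $x\in A_n^\varepsilon$ and $|x_t-x|\le c_Kh_n$. By Taylor's theorem, the bracket in $Q_j$ differs from $u_t$ by at most $\frac12c_K^2h_n^2\bar m_2(\tilde A_n^\varepsilon)$. The contribution of $u_t$ to $Q_j$ is uniformly $O_p(\delta_n)$, by (2.3) and $r_0\ge1/q_0$. For the remainder we use (6.2) with $g=|K^{[j]}|$. Thus for $j=0,1$,
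$$\sup_{A_n^\varepsilon}\frac{|Q_j|}{P_0}\lesssim_p\frac{\delta_n}{\varepsilon}+h_n^2\,\bar m_2(\tilde A_n^\varepsilon)\Big(1+\frac{\delta_n}\varepsilon\Big).\tag{6.4}$$

Since $\delta_n/\varepsilon=o_p(1)$, substituting (6.3) and (6.4) into the first identity in (6.1) gives (2.6). In the second identity, divide the numerator and denominator by $P_0^2$. The denominator becomes $\kappa_2+o_p(1)$, uniformly on $A_n^\varepsilon$, and (2.7) follows. ∎

*Remark 6.1.* The bound (6.2) also shows that the domains are maximal. Taking $g(y)=(2-|y|)_+$, we see that an interval of length $h_n$ which meets the complement of $A_n^\varepsilon$ contains at most $e_nh_n(4\varepsilon+o_p(1))$ observations, uniformly over such intervals. Cover $[-Td_n,Td_n]$ by at most $2Td_n/h_n+1$ intervals of length $h_n$. The fraction of the sample in $[-Td_n,Td_n]\setminus A_n^\varepsilon$ is then at most $8T\varepsilon+o_p(1)$.

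The expected fraction outside $[-Td_n,Td_n]$ tends to zero as $T\to\infty$, uniformly in $n$. This is because $\max_{t\le n}d_t\lesssim d_n$ and $x_t/d_t$ converges in law (Kasahara and Maejima, 1988). Given $\delta>0$, choosing first $T$ and then $\varepsilon$ yields
$$\limsup_{n\to\infty}\mathbb P\Big\{\frac1n\sum_{t=1}^n\mathbf 1\{x_t\notin A_n^\varepsilon\}\ge\delta\Big\}\le\delta.$$

## A Proofs of Lemmas 3.1–3.4

We use the following textbook facts. If a positive sequence $\{s_k\}$ is regularly varying with index $\iota$, then (Bingham, Goldie and Teugels, 1987, §1.5):

- $s_j\asymp s_k$, uniformly over $k/2\le j\le2k$;
- $\sup_{j\ge k}s_j\lesssim s_k$ if $\iota<0$;
- $\sum_{k\le n}s_k\sim ns_n/(1+\iota)$ if $\iota>-1$, and $\sum_{k>n}s_k\sim ns_n/|1+\iota|$ if $\iota<-1$ (Karamata).

Under Assumption 1(i), $\mathbb E|\epsilon_0|^\beta<\infty$ for $0<\beta<\alpha$, and $\mathbb E\epsilon_0=0$ if $\alpha>1$. The even function $\Lambda=-\log|\psi|$ is regularly varying at zero with index $\alpha$, and $k\Lambda(1/b_k)\to1$ (Ibragimov and Linnik, 1971, §2.6).

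*Proof of Lemma 3.1.* Part (i) is Karamata's theorem, as $H<1$. For (ii), the indices of $d_k^{-3}$ and $c_kd_k^{-3}$ are $-3H$ and $-2H-1/\alpha$, and both are below $-1$.

For (iii), we have $c_{j+k}\lesssim c_j$ in cases (a) and (c). In case (b), $\inf_kc_k>0$, so $c_{j+k}\asymp c_{j\vee k}\lesssim c_jc_k$.

For (iv), note that $\sum|\phi_k|^\beta<\infty$ for $\beta<\alpha$ close enough to $\alpha$. This is clear in case (a), and otherwise follows from $\alpha(1+1/\alpha-H)>1$. Then
$$\mathbb E|v_0|^\beta\le2\,\mathbb E|\epsilon_0|^\beta\sum_k|\phi_k|^\beta<\infty,$$
by subadditivity if $\beta\le1$, and by the inequality of von Bahr and Esseen (1965) for independent centred summands if $1<\beta<2$. With $\gamma=1+2/\beta$,
$$\mathbb P\Big\{\max_{t\le n}|x_t|>n^\gamma\Big\}\le n\,\mathbb P\{|v_0|>n^{2/\beta}\}\lesssim n^{-1}.\qquad∎$$

*Proof of Lemma 3.2.* The convolution of $G$ with the $N(0,\sigma^2I)$ density is
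$$G_\sigma(x)=(2\pi)^{-d}\int\hat G(\lambda)e^{-\sigma^2|\lambda|^2/2}e^{i\lambda'x}\,d\lambda.$$
By Fubini's theorem, $|\mathbb E\,WG_\sigma(X)|$ obeys the stated bound. As $\sigma\to0$, $G_\sigma\to G$ pointwise and boundedly. ∎

*Proof of Lemma 3.3.* The first assertion follows from $|a_j|\sim c_j$. Let $N=\#J_k=\lfloor k/2\rfloor$. By the arithmetic–geometric mean inequality, the product is at most $N^{-1}\sum_{j\in J_k}|\psi(a_j(\lambda+\nu_j))|^N$. Translate $\lambda$ in each term, and use $\langle\lambda-\nu_j\rangle\le\langle\lambda\rangle+\langle\nu_j\rangle$. It then suffices to prove, for large $k$, $j\in J_k$ and $p\in\{0,1,2\}$, that
$$\int\langle\lambda\rangle^p|\psi(a_j\lambda)|^N\,d\lambda\lesssim d_k^{-1-p}.\tag{A.1}$$

By Potter's bound (Bingham, Goldie and Teugels, 1987, Theorem 1.5.6), there is a $\delta>0$ such that $\Lambda(y_2)/\Lambda(y_1)\ge\frac12(y_2/y_1)^{\alpha/2}$ for $0<y_1\le y_2\le\delta$. As $N\Lambda(1/b_k)\to\frac12$, for large $k$ we get
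$$|\psi(y/b_k)|^N\le\exp(-|y|^{\alpha/2}/8),\qquad1\le|y|\le\delta b_k.$$
Substituting $y=a_jb_k\lambda$, the region $|a_j\lambda|\le\delta$ contributes at most $C(|a_j|b_k)^{-1-p}\asymp d_k^{-1-p}$ to (A.1).

Since $\psi$ is uniformly continuous and in $L^{p_0}$, it vanishes at infinity. Also $|\psi(y)|<1$ for $y\ne0$, since otherwise $|\psi|$ would be periodic. Thus $\omega:=\sup_{|y|\ge\delta}|\psi(y)|<1$, and the remaining region contributes at most $|a_j|^{-1}\omega^{N-p_0}\|\psi\|_{p_0}^{p_0}$. This is exponentially small in $k$, which proves (A.1). ∎

*Proof of Lemma 3.4.* Let $\tau_\ell$ be the first $t\le n$ with $|S_t|>4\ell L$, or $\infty$ if there is none, and put $p_\ell=\mathbb P\{\tau_\ell\le n\}$. Summing over the values of $\tau_\ell$ gives
$$\mathbb E\big[|S_n-S_{\tau_\ell}|;\,\tau_\ell\le n\big]\le Lp_\ell.$$
The increments are bounded by $L$, so $|S_{\tau_\ell}|\le(4\ell+1)L$ on $\{\tau_\ell\le n\}$. Hence on $\{\tau_{\ell+1}\le n\}$,
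$$3L\le|S_{\tau_{\ell+1}}-S_{\tau_\ell}|\le|S_n-S_{\tau_\ell}|+|S_n-S_{\tau_{\ell+1}}|.$$
Taking expectations gives $3p_{\ell+1}\le p_\ell+p_{\ell+1}$, that is, $p_{\ell+1}\le p_\ell/2$. Finally, $p_1\le(4L)^{-1}\sum_t\mathbb E|S_t-S_{t-1}|$ by Markov's inequality. ∎
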